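\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the vortex-wave limit of a small light body in a two dimensional perfect fluid: a proof by conservation laws}
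\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glass, Lacave and Sueur proved that a rigid body with nonzero circulation in a planar perfect fluid with vorticity becomes the point vortex of the vortex-wave system when its size and its mass tend to zero. We give a short proof of their theorem, for every shape of the body and every mass exponent. The pressure force is never expanded and no normal form is needed: the uniform bound on the velocity of the body follows from the conservation of energy and of linear impulse. The proof also gives a rate of convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cS_0\subset\R^2$ be the closure of a smooth, bounded, simply connected domain. We study a rigid body which starts from the position $\cS_0^\eps:=\eps\cS_0$, with its center of mass at the origin, in a perfect fluid of unit density. If $h^\eps(t)$ is its center of mass and $R_{\theta^\eps(t)}$ the rotation it has undergone, then the body and the fluid fill
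\[
\cS^\eps(t):=h^\eps(t)+\eps R_{\theta^\eps(t)}\cS_0
\quad\text{and}\quad
\cF^\eps(t):=\R^2\setminus\cS^\eps(t).
\]
We write $x^\perp:=(-x_2,x_1)$, $r^\eps:=(\theta^\eps)'$ and $u^\eps_\cS:=(h^\eps)'+r^\eps(x-h^\eps)^\perp$. On $\partial\cS^\eps(t)$, the unit normal $n$ points into the body and the unit tangent $\tau$ is counterclockwise. The velocity $u^\eps$ and the pressure $\Pi^\eps$ of the fluid are coupled to the body as follows.

\medskip\noindent\textbf{Fluid equations:}
\begin{equation}\label{Euler}
\partial_tu^\eps+(u^\eps\cdot\nabla)u^\eps+\nabla\Pi^\eps=0,\qquad \div u^\eps=0\qquad\text{in }\cF^\eps(t).
\end{equation}
\textbf{Solid equations:}
\begin{equation}\label{Newton}
m^\eps(h^\eps)''=\int_{\partial\cS^\eps(t)}\Pi^\eps n\,ds,\qquad
\cJ^\eps(r^\eps)'=\int_{\partial\cS^\eps(t)}\Pi^\eps\,(x-h^\eps)^\perp\cdot n\,ds.
\end{equation}
\textbf{Boundary conditions:}
\begin{equation}\label{BC}
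u^\eps\cdot n=u_\cS^\eps\cdot n\ \text{ on }\partial\cS^\eps(t),\qquad u^\eps\to0\ \text{ as }|x|\to\infty.
\end{equation}
\textbf{Initial data:}
\begin{equation}\label{ID}
u^\eps|_{t=0}=u_0^\eps,\qquad (h^\eps,\theta^\eps)(0)=(0,0),\qquad ((h^\eps)',r^\eps)(0)=(\ell_0,r_0).
\end{equation}

The data depend on $\eps$ in the same way as in \cite{GLS2}.

\medskip\noindent\textbf{Mass and moment of inertia.} For fixed positive numbers $\alpha$, $m^1$ and $\cJ^1$,
\[
m^\eps=\eps^\alpha m^1,\qquad \cJ^\eps=\eps^{\alpha+2}\cJ^1 .
\]
\textbf{Initial velocities.} We fix $(\ell_0,r_0)\in\R^2\times\R$, $\gamma\in\R$ and $w_0\in L_c^\infty(\R^2\setminus\{0\})$, and take $\eps\in(0,1]$ so small that $\cS_0^\eps$ does not meet $\supp w_0$. Then $u_0^\eps$ is the divergence-free field determined by \eqref{BC} at $t=0$ and by
\[
\curl u_0^\eps=w_0,\qquad \int_{\partial\cS_0^\eps}u_0^\eps\cdot\tau\,ds=\gamma .
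\]

For fixed $\eps$ we use the Yudovich solutions of \cite[Theorem 1]{GLS}.

\begin{Theorem}\label{ThmCauchy}
System \eqref{Euler}--\eqref{ID} has a unique global solution such that $(h^\eps,\theta^\eps)$ is of class $C^2$ and such that, on bounded time intervals, $u^\eps$ is uniformly bounded and log-Lipschitz in $x$, while $\partial_tu^\eps$ and $\nabla\Pi^\eps$ are bounded in $L^p(\cF^\eps(t))$ for $1<p<\infty$. The circulation around the body remains equal to $\gamma$, and $w^\eps:=\curl u^\eps$ is transported by $u^\eps$.
\end{Theorem}

Thus $w^\eps(t,X^\eps(t,y))=w_0(y)$, where $X^\eps$ is the measure-preserving flow of $u^\eps$. We extend $w^\eps$ and $u^\eps$ by zero in the body. To describe the limit, set
\[
G(x):=\frac{1}{2\pi}\ln|x|,\qquad H(x):=\nabla^\perp G(x)=\frac{x^\perp}{2\pi|x|^2}.
\]
The vortex-wave system for a vorticity $\bar w$ and a point vortex at $\bar h$ is
\begin{equation}\label{VW}
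\begin{gathered}
\partial_t\bar w+\div\big([\bar v+\gamma H(\cdot-\bar h)]\,\bar w\big)=0,\qquad
\bar h'=\bar v(t,\bar h),\qquad \bar v:=H*\bar w,\\
\bar w|_{t=0}=w_0,\qquad \bar h(0)=0 .
\end{gathered}
\end{equation}
It was introduced and solved by Marchioro and Pulvirenti \cite{MP91}; see also \cite{LM}.

\begin{Theorem}\label{ThmVW}
System \eqref{VW} has a global Lagrangian solution. That is, $\bar h$ is a $C^1$ solution of its equation, the field $\bar v+\gamma H(\cdot-\bar h)$ has a flow of measure-preserving homeomorphisms $\bar X(t,\cdot):\R^2\setminus\{0\}\to\R^2\setminus\{\bar h(t)\}$, and $\bar w(t,\bar X(t,y))=w_0(y)$. Moreover, for each $T>0$ there is $\delta\in(0,1)$ such that
\begin{equation}\label{SepLim}
|\bar X(t,y)-\bar h(t)|\geq2\delta\qquad\text{for }t\in[0,T],\ y\in\supp w_0 .
\end{equation}
\end{Theorem}

Differentiating $\int\psi(t,\bar X(t,y))w_0(y)\,dy$ for a test function $\psi$ shows that this solution satisfies \eqref{VW} in the weak sense. It is the only weak solution with vorticity in $L^\infty(L^1\cap L^\infty)$ \cite{LM}, but we shall not need this fact. The result to be proved is the following.

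\begin{Theorem}\label{MR}
Assume that $\gamma\neq0$ and let $T>0$. As $\eps\to0^+$,
\begin{itemize}
\item $h^\eps\to\bar h$ weakly-$\star$ in $W^{1,\infty}(0,T;\R^2)$,
\item $w^\eps\to\bar w$ in $C^0([0,T];L^\infty(\R^2)-w\star)$,
\item $u^\eps\to\bar v+\gamma H(\cdot-\bar h)$ in $C^0([0,T];L^p_{loc}(\R^2))$ for every $p<2$.
\end{itemize}
Moreover there are $C,\kappa>0$, depending on $T$ and on the data, such that for small $\eps$,
\begin{equation}\label{Rate}
|h^\eps(t)-\bar h(t)|+\sup_{y\in\supp w_0}|X^\eps(t,y)-\bar X(t,y)|\leq C\eps^\kappa\qquad\text{on }[0,T].
\end{equation}
\end{Theorem}

The three convergences are the main theorem of Glass, Lacave and Sueur \cite{GLS2}. Their argument uses compactness and does not give \eqref{Rate}. The difficulty is to bound $(h^\eps)'$ uniformly. For a body of fixed mass, treated in \cite{GLS}, the energy gives such a bound. For a light body it only gives $|(h^\eps)'|\leq C\eps^{-\min(\alpha/2,1)}$. In \cite{GLS2} the force and the torque are therefore expanded in $\eps$, by means of five Kirchhoff-type potentials and their Laurent coefficients. After many cancellations Newton's equations take a gyroscopic normal form, from which a modulated energy estimate follows. Normal forms are also the basis of the work of Glass, Munnier and Sueur \cite{GMS} on irrotational flows in a cavity, and of Glass and Sueur \cite{GS} on several bodies in a cavity. The notes \cite{Sueur} survey the method. We know of no earlier proof that avoids it.

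Here the modulated energy is obtained directly from two conserved quantities. The energy and the impulse of the fluid-body system are those of the vortex-wave system, $\cH$ and $\cI$, plus small terms $E$ and $P$ attached to the body. Let $V$ be the velocity that the fluid vorticity induces at the body. Then $\cH'-V^\perp\cdot\cI'$ is negligible \emph{whatever the motion of the body}. Hence so is $E'-V^\perp\cdot P'$, and Gronwall's lemma applies to $E-V^\perp\cdot P$.

Several ingredients are borrowed. The ideas of modulating the energy by $V$ and of following the conformal center of the body come from \cite{GLS2,GMS}. The renormalized energy is in \cite{GLS}. The conservation of impulse is classical \cite{Saffman}; for a disk interacting with point vortices, see \cite{SMBK,VKM}. Energy and momentum are combined in a similar spirit in soliton dynamics, for instance in \cite{BJ}. Our last step adapts the Lagrangian proof of Yudovich's theorem in \cite{MP}. Apart from Theorems \ref{ThmCauchy} and \ref{ThmVW}, which contain no estimate uniform in $\eps$, we quote only textbook facts.

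\begin{Remark}
In \cite{GLS2} the disk is handled by observing that $r^\eps$ is constant, which presupposes that its center is its center of mass. We do not assume this. When $\alpha>2$ an unbalanced disk needs one more computation, given in Appendix~\ref{Disk}. For irrotational flows such disks are studied in \cite{GMS}.
\end{Remark}

\section{Structure of the proof}\label{Structure}

From now on we drop the superscript $\eps$; objects of the limit system keep their bar. We fix $T>0$ and take $\delta$ from \eqref{SepLim}. The constants $C$, and those implied by $\cO(\cdot)$, depend only on $T$, $\delta$ and the fixed data.

The point of the body that we follow is its conformal center $q:=h+\eps R_\theta\xi$, where $\xi$ is a point of the convex hull of $\cS_0$ defined in Subsection~\ref{SubEq}. If $d$ is the diameter of $\cS_0$, then $\cS(t)\subset\overline B(q(t),\eps d)$. We always assume that $2\eps d\leq\delta$. We set
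\[
v:=H*w,\qquad V(t):=v(t,q(t)),\qquad N(t):=1+\max_{\partial\cS(t)}|u_\cS\cdot n|,\qquad \mu:=\eps^\alpha+\eps^2 .
\]
The first two steps take place on an arbitrary interval $[0,T_*]\subset[0,T]$ on which
\begin{equation}\label{Sep}
|x-q(t)|\geq\delta\qquad\text{for all }x\in\supp w(t).
\end{equation}
This assumption is in force until it is removed in Subsection~\ref{SubFlows}, and again in the appendix.

\medskip\noindent\textbf{First step. Two conservation laws.}
The impulse and the energy of the vortex-wave system, evaluated at $(w,q)$, are
\begin{align*}
\cI&:=\gamma q+\int x\,w(x)\,dx,\\
\cH&:=-\frac12\iint G(x-y)w(x)w(y)\,dx\,dy-\gamma\int G(x-q)w(x)\,dx .
\end{align*}
Let $\nabla\phi$ be the potential flow due to the presence of the body, see \eqref{Decomp}, and let
\[
\cK:=\frac12\Big(m|h'|^2+\cJ r^2+\int_{\cF}|\nabla\phi|^2\,dx\Big).
\]

\begin{Proposition}\label{ProCons}
There are functions $P$ and $E$ such that $\cI+P$ and $\cH+E$ are constant on $[0,T_*]$ and
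\begin{equation}\label{PE}
P=m(h')^\perp+\cO(\eps^2N),\qquad E=\cK+\cO(\eps^2N).
\end{equation}
\end{Proposition}

\noindent\textbf{Second step. Modulated energy estimate.}
Applying Gronwall's lemma to $E-V^\perp\cdot P$, we bound the velocity of the body. The conservation of impulse then becomes the equation of the point vortex.

\begin{Proposition}\label{ProMod}
There is $\eps_0>0$, independent of $T_*$, such that for $\eps\leq\eps_0$ and $t\in[0,T_*]$,
\[
N+|h'|+\eps|r|\leq C,\qquad \Big|q(t)-q(0)-\int_0^tV(s)\,ds\Big|\leq C\mu .
\]
\end{Proposition}

\noindent\textbf{Third step. Passage to the limit.}
We estimate the distance to the limit solution,
\[
D(t):=|q(t)-\bar h(t)|+\sup_{y\in\supp w_0}|X(t,y)-\bar X(t,y)| .
\]

\begin{Proposition}\label{ProFlows}
There is $\kappa>0$ such that, for small $\eps$, condition \eqref{Sep} and the bound $D\leq C\eps^\kappa$ hold on the whole of $[0,T]$.
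\end{Proposition}

\section{Basic material}

\subsection{The equilibrium measure}\label{SubEq}

Let $\mathcal T$ map $\R^2\setminus\cS_0$ conformally onto the exterior of the unit disk, with $\mathcal T(\infty)=\infty$. It is smooth up to the boundary \cite[Chapter 3]{Pom}. Let $\Psi:=\frac1{2\pi}\ln|\mathcal T|$ outside $\cS_0$ and $\Psi:=0$ in $\cS_0$. In terms of the outer trace of $\nabla\Psi$,
\[
\nu_0:=\Delta\Psi=|\nabla\Psi|\,ds=(\nabla^\perp\Psi\cdot\tau)\,ds
\]
is a positive measure on $\partial\cS_0$, the equilibrium measure. Its mass is the flux of $\nabla\Psi$ at infinity, which is $1$. The function $\Psi-G*\nu_0$ is harmonic and bounded in $\R^2$, so $H*\nu_0=\nabla^\perp\Psi$. We define $\xi:=\int x\,d\nu_0$.

Let $\nu=\nu(t)$ be the image of $\nu_0$ under $x\mapsto h+\eps R_\theta x$. The field $H*\nu$ vanishes inside $\cS$, and its trace from the fluid side satisfies
\begin{equation}\label{Hnu}
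(H*\nu)\cdot n=0,\qquad (H*\nu)\cdot\tau\,ds=d\nu\qquad\text{on }\partial\cS .
\end{equation}
Since $q$ is the barycenter of $\nu$, Taylor's formula gives
\begin{equation}\label{Taylor}
\Big|\int f\,d\nu-f(q)\Big|\leq C\eps^2\max_{\overline B(q,\eps d)}|D^2f| .
\end{equation}
The absence of a term of order $\eps$ is our reason for preferring $q$ to $h$.

\subsection{Decomposition of the velocity}

The $L^1$ and $L^\infty$ norms of $w$ are those of $w_0$. With \eqref{Sep}, this gives
\begin{equation}\label{vBound}
|v|\leq C\ \text{ in }\R^2,\qquad |\nabla v|\leq C\ \text{ in }\overline B(q,\delta/2).
\end{equation}
The field $z:=u-v-\gamma H*\nu$ is divergence free and curl free in $\cF$ and tends to zero at infinity. Its flux through $\partial\cS$ is zero. So is its circulation, by \eqref{Hnu} and because $w=0$ near $\cS$. Hence $z_1-iz_2$ is holomorphic, and its Laurent series at infinity starts at order $-2$. It follows that
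\begin{equation}\label{Decomp}
u=v+\gamma H*\nu+\nabla\phi\ \text{ in }\cF,\qquad \partial_n\phi=(u_\cS-v)\cdot n\ \text{ on }\partial\cS,
\end{equation}
where $\phi\in C^1(\overline\cF)$ is harmonic, and $|x||\phi|$ and $|x|^2|\nabla\phi|$ are bounded at infinity.

\subsection{The Biot-Savart kernel}

We shall use the identity
\begin{equation}\label{HH}
|H(z_1)-H(z_2)|=\frac{|z_1-z_2|}{2\pi|z_1||z_2|},\qquad z_1,z_2\in\R^2\setminus\{0\},
\end{equation}
and the following form of the classical log-Lipschitz estimate.

\begin{Lemma}\label{LemLL}
Let $0<\eta\leq1$. If $|x-\bar x|\leq\eta$ and $|X(t,\cdot)-\bar X(t,\cdot)|\leq\eta$ on $\supp w_0$, then
$|v(t,x)-\bar v(t,\bar x)|\leq C\eta(1-\ln\eta)$.
\end{Lemma}

\begin{proof}
The difference is $\int(H(z_1)-H(z_2))w_0(y)\,dy$, where $z_1:=x-X(t,y)$ and $z_2:=\bar x-\bar X(t,y)$. Both maps $y\mapsto z_i$ preserve the measure, and $|z_1-z_2|\leq2\eta$. Where $|z_1|\leq4\eta$ we have $|z_2|\leq6\eta$, and each of the two terms contributes at most $C\eta\|w_0\|_{L^\infty}$. Elsewhere $|z_2|\geq|z_1|/2$, so \eqref{HH} is at most $C\eta|z_1|^{-2}$. The region $4\eta<|z_1|\leq4$ then contributes at most $C\eta|\ln\eta|\,\|w_0\|_{L^\infty}$, and the region $|z_1|>4$ at most $C\eta\|w_0\|_{L^1}$.
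\end{proof}

\section{First a priori estimates}

In this section the time is fixed, and the equations of motion are not used.

\subsection{Solid velocity}

Let $\ell:=R_\theta^Th'$ and $\rho:=\eps r$, and let $n_0$ be the normal to $\partial\cS_0$. For $y\in\partial\cS_0$, the value of $u_\cS\cdot n$ at the point $h+\eps R_\theta y$ is
\[
g_{\ell,\rho}(y):=(\ell+\rho y^\perp)\cdot n_0(y).
\]
These functions form a space $\mathcal R$ of dimension at most three, which depends only on $\cS_0$.

\begin{Lemma}\label{LemN}
We have $N\leq C(1+|h'|+\eps|r|)$ and $|q'|\leq CN$. If $\cS_0$ is not a disk, then also $|h'|+\eps|r|\leq CN$.
\end{Lemma}

\begin{proof}
The first bound is clear. Suppose that $g_{\ell,\rho}=0$. If $\rho=0$, then $\ell=0$. If $\rho\neq0$, write $\ell+\rho y^\perp=\rho(y-y_0)^\perp$. This field is tangent to $\partial\cS_0$, so $\cS_0$ is a disk centered at $y_0$, and $y_0=\xi$. Thus the linear map $(\ell,\rho)\mapsto g_{\ell,\rho}$ is injective unless $\cS_0$ is a disk, and in all cases $\ell+\rho\xi^\perp$ vanishes on its kernel. Since $q'=R_\theta(\ell+\rho\xi^\perp)$ and the dimension is finite, the other two bounds follow.
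\end{proof}

\subsection{The potential part}

We write $\|\cdot\|$ for the norm of $L^2(\cF)$.

\begin{Lemma}\label{LemPhi}
We have
\begin{gather}
\|\nabla\phi\|\leq C\eps N,\qquad \eps N\leq C(\eps+\|\nabla\phi\|),\label{Phi1}\\
\Big|\int_{\partial\cS}\phi\,g\,ds\Big|\leq C\eps^2N\|g\|_{L^\infty}\qquad\text{if }\int_{\partial\cS}g\,ds=0,\label{Phi2}\\
|\nabla\phi(x)|\leq C\eps^2N|x-q|^{-2}\qquad\text{if }|x-q|\geq2\eps d.\label{Phi3}
\end{gather}
\end{Lemma}

\begin{proof}
The trace and Poincar\'e inequalities in $B(\xi,2d)\setminus\cS_0$ give, after rescaling, a number $c$ such that $\int_{\partial\cS}|\phi-c|\,ds\leq C\eps\|\nabla\phi\|$. Hence, for $g$ of mean zero,
\[
\Big|\int_{\partial\cS}\phi\,g\,ds\Big|\leq C\eps\|\nabla\phi\|\,\|g\|_{L^\infty}.
\]
For $g=\partial_n\phi=\cO(N)$ the left-hand side is $\|\nabla\phi\|^2$. This proves the first bound in \eqref{Phi1}, and then \eqref{Phi2}.

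Next choose functions $\zeta_j^0\in C_c^\infty(\R^2)$ whose traces on $\partial\cS_0$ form a basis of $\mathcal R$. Then $g\mapsto\sum_j|\int_{\partial\cS_0}g\,\zeta_j^0\,ds|$ is a norm on $\mathcal R$, equivalent to the uniform norm. Define $\zeta_j(h+\eps R_\theta y):=\zeta_j^0(y)$, so that $\|\nabla\zeta_j\|\leq C$. By \eqref{Decomp},
\begin{align*}
\eps(N-1)&\leq C\sum_j\Big|\int_{\partial\cS}\zeta_j\,u_\cS\cdot n\,ds\Big|\\
&=C\sum_j\Big|\int_\cF\nabla\zeta_j\cdot\nabla\phi\,dx+\int_{\partial\cS}\zeta_j\,v\cdot n\,ds\Big|\leq C(\|\nabla\phi\|+\eps).
\end{align*}

Finally, if $|x-q|=2\eps d$, the mean value property on $B(x,\eps d)\subset\cF$ gives $|\nabla\phi(x)|\leq C\eps^{-1}\|\nabla\phi\|\leq CN$. In complex notation, $(x-q)^2(\partial_1\phi-i\partial_2\phi)$ is holomorphic and bounded outside this circle. The maximum principle gives \eqref{Phi3}.
\end{proof}

\subsection{Approximation of the velocity}

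For $x\in\supp w$, apply \eqref{Taylor} to $f=H(x-\cdot)$ and use \eqref{Phi3}. Then \eqref{Decomp} becomes
\begin{equation}\label{Approx}
u=U+\cO(\eps^2N)\quad\text{on }\supp w,\qquad\text{where }U:=v+\gamma H(\cdot-q).
\end{equation}
By \eqref{Sep} and \eqref{vBound}, $|U|\leq C$ on $\supp w$.

\section{Conservation laws. Proof of Proposition \ref{ProCons}}

The momentum and the kinetic energy of the fluid are in general given by divergent integrals. We truncate them at a radius $R$ and let $R\to\infty$ with $\eps$ fixed. Constants in $\cO_\eps(\cdot)$ may depend on $\eps$, but not on $R$ or on $t\in[0,T_*]$. By \eqref{Decomp} and \eqref{Phi3},
\begin{equation}\label{Far}
u=\Gamma H+\cO_\eps(|x|^{-2})\ \text{ at infinity},\qquad \Gamma:=\gamma+\int w_0\,dx .
\end{equation}
By Theorem~\ref{ThmCauchy} and elliptic regularity, $u$ is locally $W^{1,p}$ in $(t,x)$ up to the boundary for all finite $p$. This justifies the use of Reynolds' transport formula below. We take $R$ so large that $B_R:=B(0,R)$ contains $\cS(t)$ and $\supp w(t)$ for $t\leq T_*$.

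\subsection{Impulse}

Let $c\in\R^2$, and let $\chi\in C_c^\infty(B_2)$ be equal to $1$ on $B_1$. Set $f(x):=\chi(x/R)\,c\cdot x$. The field $\nabla^\perp f$ is divergence free, equals $c^\perp$ in $B_R$, and has gradient $\cO(|c|/R)$. From \eqref{Euler}--\eqref{BC} and \eqref{Far},
\[
\frac{d}{dt}\Big(mh'\cdot c^\perp+\int_\cF u\cdot\nabla^\perp f\,dx\Big)
=\int_{B_{2R}\setminus B_R}u\cdot(u\cdot\nabla)\nabla^\perp f\,dx=\cO_\eps(|c|/R).
\]
Since $\curl(fu)=fw+u\cdot\nabla^\perp f$, the quantity being differentiated equals
\[
-c\cdot\Big(m(h')^\perp+\int x\,w\,dx+\int_{\partial\cS}x\,(u\cdot\tau)\,ds\Big).
\]
It does not depend on $R$, so it is constant in time. Insert \eqref{Decomp} in the last integral. By \eqref{Hnu}, the field $\gamma H*\nu$ contributes exactly $\gamma q$. As $v+\nabla\phi$ has no circulation, we find that $\cI+P$ is constant, where
\begin{equation}\label{DefP}
P:=m(h')^\perp+\int_{\partial\cS}(x-q)\,(v+\nabla\phi)\cdot\tau\,ds .
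\end{equation}
The contribution of $v$ is $\cO(\eps^2)$. That of $\nabla\phi$ is $-\int_{\partial\cS}\phi\,\tau\,ds$, which is $\cO(\eps^2N)$ by \eqref{Phi2}. This proves the statement on $P$.

\subsection{Energy}

Let $\cF_R:=\cF\cap B_R$. The work of the pressure on $\partial\cS$ cancels between \eqref{Euler} and \eqref{Newton}, so that
\begin{equation}\label{Flux}
\frac12\frac{d}{dt}\Big(m|h'|^2+\cJ r^2+\int_{\cF_R}|u|^2dx\Big)=-\int_{\partial B_R}\Big(\Pi+\frac{|u|^2}2\Big)u\cdot\frac xR\,ds .
\end{equation}
On $\partial B_R$, the function $u\cdot x/R$ has mean zero and is $\cO_\eps(R^{-2})$ by \eqref{Far}. Since $\nabla\Pi$ is bounded in $L^4$, Morrey's inequality shows that the oscillation of $\Pi$ on $\partial B_R$ is $\cO_\eps(R^{1/2})$. Thus the right-hand side of \eqref{Flux} is $\cO_\eps(R^{-1/2})$.

Let $\omega$ be the measure $w\,dx+\gamma\nu$ and let $\psi:=G*\omega$. Then $u=\nabla^\perp\psi+\nabla\phi$ in $\cF$, and $\nabla^\perp\psi=v$ inside $\cS$. Therefore
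\[
\int_{\cF_R}|u|^2=\int_{B_R}|\nabla\psi|^2-\int_\cS|v|^2+2\int_{\cF_R}\nabla^\perp\psi\cdot\nabla\phi+\int_{\cF_R}|\nabla\phi|^2 .
\]
At infinity, $\psi=\Gamma G+\cO_\eps(|x|^{-1})$ and $\nabla\psi=\Gamma\nabla G+\cO_\eps(|x|^{-2})$. Integrating by parts and using \eqref{Hnu}, we get as $R\to\infty$
\begin{align*}
\int_{B_R}|\nabla\psi|^2&=\frac{\Gamma^2}{2\pi}\ln R-\int\psi\,d\omega+o(1),\\
\int_{\cF_R}\nabla^\perp\psi\cdot\nabla\phi&=\int_{\partial\cS}\phi\,v\cdot n\,ds+o(1).
\end{align*}
Moreover, by the definition of $\cH$,
\[
-\frac12\int\psi\,d\omega=\cH-\gamma\Big(\int G*w\,d\nu-(G*w)(q)\Big)-\frac{\gamma^2}2\int G*\nu\,d\nu .
\]
The last term does not depend on time, because $\nu$ moves rigidly. Now integrate \eqref{Flux} between two times and let $R\to\infty$. We find that $\cH+E$ is constant, where
\[
E:=\cK-\frac12\int_\cS|v|^2\,dx+\int_{\partial\cS}\phi\,v\cdot n\,ds-\gamma\Big(\int G*w\,d\nu-(G*w)(q)\Big).
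\]
In view of \eqref{vBound}, the first correction to $\cK$ is $\cO(\eps^2)$, the second is $\cO(\eps^2N)$ by \eqref{Phi2}, and the third is $\cO(\eps^2)$ by \eqref{Taylor}. Proposition~\ref{ProCons} is proved. \qed

\section{Modulated energy and passage to the limit}

\subsection{Modulated energy. Proof of Proposition \ref{ProMod}}\label{SubMod}

Write the integrals defining $V$, $\cI$ and $\cH$ in the Lagrangian variable, $x=X(t,y)$. For fixed $\eps$ these three functions are Lipschitz in time and may be differentiated under the integral sign. Indeed $u$ is bounded, \eqref{Sep} holds, and $\iint|x-y|^{-1}|w(x)w(y)|\,dx\,dy\leq C$. By Proposition~\ref{ProCons}, $P$ and $E$ are Lipschitz too.

From $V=\int H(q-X)\,w_0\,dy$, Lemma~\ref{LemN} and \eqref{Approx}, we get
\begin{equation}\label{Vprime}
|V|\leq C,\qquad |V'|\leq CN .
\end{equation}
Since $H$ is odd, $\int vw\,dx=0$ and $\int H(x-q)w\,dx=-V$. Using also $\nabla G=-H^\perp$ and \eqref{Approx}, we obtain
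\begin{align}
-P'=\cI'&=\gamma q'+\int u\,w\,dx=\gamma(q'-V)+\cO(\eps^2N),\label{Pprime}\\
-E'=\cH'&=\gamma q'\cdot V^\perp+\int u\cdot U^\perp\,w\,dx=\gamma q'\cdot V^\perp+\cO(\eps^2N).\label{Eprime}
\end{align}
The main term of \eqref{Eprime} is the scalar product of $V^\perp$ with the main term of \eqref{Pprime}. Hence the modulated energy $\cE:=E-V^\perp\cdot P$ satisfies
\begin{equation}\label{Key}
\cE'=-(V')^\perp\cdot P+\cO(\eps^2N).
\end{equation}

We measure all the terms with $Y:=1+\cK/\mu$, which is bounded for fixed $\eps$. Lemma~\ref{LemN} gives $\eps^\alpha N^2\leq C(\eps^\alpha+\cK)$, and \eqref{Phi1} gives $\eps^2N^2\leq C(\eps^2+\cK)$. Adding these bounds, we get $N\leq C\sqrt Y$. Also $m|h'|\leq\sqrt{2m\cK}\leq C\mu\sqrt Y$. So \eqref{PE}, \eqref{Vprime} and \eqref{Key} yield
\[
|P|\leq C\mu\sqrt Y,\qquad |\cE-\mu Y|\leq C\mu\sqrt Y,\qquad |\cE'|\leq C\mu Y .
\]
Initially $N\leq C$, so $Y(0)\leq C$ by \eqref{Phi1}. Consequently
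\[
Y(t)\leq C+C\sqrt{Y(t)}+C\int_0^tY(s)\,ds .
\]
Young's inequality and Gronwall's lemma give $Y\leq C$ on $[0,T_*]$. Thus $N\leq C$ and $|P|\leq C\mu$. Integrating \eqref{Pprime} and dividing by $\gamma\neq0$, we obtain the estimate on $q$.

It remains to bound $|h'|+\eps|r|$. If $\cS_0$ is not a disk, Lemma~\ref{LemN} does this. If $\alpha\leq2$, the bound follows from $\cK\leq C\mu\leq C\eps^\alpha$. The remaining case, a disk with $\alpha>2$, is Lemma~\ref{LemDisk}. \qed

\subsection{Comparison of the flows. Proof of Proposition \ref{ProFlows}}\label{SubFlows}

The function $D$ is continuous, and $D(0)=\eps|\xi|<\delta$ for small $\eps$. Let $[0,T_*]$ be the largest interval in $[0,T]$ of this form on which $D\leq\delta$. By \eqref{SepLim}, condition \eqref{Sep} holds there. Proposition~\ref{ProMod} and \eqref{Approx} then give, for $y\in\supp w_0$,
\begin{align*}
q(t)-\bar h(t)&=\int_0^t\big(v(s,q)-\bar v(s,\bar h)\big)\,ds+\cO(\eps+\mu),\\
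\partial_t(X-\bar X)&=v(t,X)-\bar v(t,\bar X)+\gamma\big(H(X-q)-H(\bar X-\bar h)\big)+\cO(\eps^2).
\end{align*}
By \eqref{HH}, the term containing $H$ is $\cO(D)$. Lemma~\ref{LemLL} applies to the other two differences. So there is a constant $C_1$ such that, on $[0,T_*]$,
\[
D(t)\leq\eta+C_1\int_0^tD(1-\ln D)\,ds,\qquad \eta:=C_1\eps^{\min(\alpha,1)} .
\]
The corresponding integral equation has the solution $Z$ given by
\[
1-\ln Z(t)=(1-\ln\eta)\,e^{-C_1t}.
\]
For small $\eps$ it satisfies $Z\leq C\eps^\kappa<\delta$ on $[0,T]$, with $\kappa:=\min(\alpha,1)e^{-C_1T}$. Since $s\mapsto s(1-\ln s)$ is increasing and locally Lipschitz on $(0,1]$, comparison gives $D\leq Z$ on $[0,T_*]$. In particular $D(T_*)<\delta$, which forces $T_*=T$. \qed

\subsection{Conclusion}

We now prove Theorem~\ref{MR}. All the previous estimates hold on $[0,T]$. As $|h-q|=\eps|\xi|$ and $\kappa\leq1$, Proposition~\ref{ProFlows} gives \eqref{Rate}. With $|h'|\leq C$, this proves the weak-$\star$ convergence of $h$ in $W^{1,\infty}$.

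For $f\in C_c^1(\R^2)$,
\[
\Big|\int f\,(w-\bar w)\,dx\Big|=\Big|\int\big(f(X)-f(\bar X)\big)w_0\,dy\Big|\leq C\eps^\kappa\|\nabla f\|_{L^\infty}.
\]
Since $|w|$ and $|\bar w|$ are at most $\|w_0\|_{L^\infty}$, by density the left-hand side tends to zero uniformly in time for every $f\in L^1(\R^2)$. This is the second convergence.

Finally, $H*\nu$ vanishes inside $\cS$, so \eqref{Decomp} gives, almost everywhere in $\R^2$,
\begin{align*}
u-\bar v-\gamma H(\cdot-\bar h)={}&(v-\bar v)+(\mathbf 1_\cF\nabla\phi-\mathbf 1_\cS\,v)\\
&+\gamma\int\big(H(\cdot-y)-H(\cdot-\bar h)\big)\,d\nu(y).
\end{align*}
The first term tends to zero uniformly, by Lemma~\ref{LemLL}. The second is $\cO(\eps)$ in $L^2(\R^2)$, by \eqref{Phi1}. For $1<p<2$, identity \eqref{HH} and scaling give
\[
\|H(\cdot-y)-H(\cdot-\bar h)\|_{L^p(\R^2)}=c_p|y-\bar h|^{2/p-1},\qquad c_p<\infty .
\]
As $|y-\bar h|\leq C\eps^\kappa$ on $\supp\nu$, the third term tends to zero in $L^p(\R^2)$. These bounds are uniform in time, and the third convergence follows. \qed

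\appendix
\section{A very light disk}\label{Disk}

The fluid does not feel the rotation of a disk about its center $q$. The bound $N\leq C$ therefore controls $q'$, but not $h'$ when $h\neq q$. We recover the missing bound from the balance of angular momentum about $q$.

\begin{Lemma}\label{LemDisk}
Assume that $\cS_0$ is a disk, that $\alpha>2$, and that \eqref{Sep} and $N\leq C$ hold on $[0,T_*]$. Then $|h'|+\eps|r|\leq C$ on $[0,T_*]$ for $\eps$ small enough, independently of $T_*$.
\end{Lemma}

\begin{proof}
Let $a:=\eps d/2$ be the radius of $\cS$ and $A:=\pi a^2$ its area. Set
\[
\rho:=\eps r,\qquad e:=R_\theta\xi,\qquad k:=h'-V,\qquad y:=q'-V=k+\rho e^\perp,\qquad j:=\cJ^1/m^1 .
\]
By Lemma~\ref{LemN} and \eqref{Vprime}, $y$, $V$ and $V'$ are bounded. It suffices to bound $\rho$.

We first compute \eqref{DefP}. Near $\cS$ we have $v=\nabla f$, where $f$ is harmonic. In polar coordinates around $q$, the first Fourier mode of $f$ is $V\cdot(x-q)$. Since $\partial_n(f+\phi)=q'\cdot n$ on $\partial\cS$, that of $\phi$ is $-a^2\,y\cdot(x-q)/|x-q|^2$. No other mode contributes to
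\[
P=m(h')^\perp-\int_{\partial\cS}(f+\phi)\,\tau\,ds=\big(mh'+A(y-V)\big)^\perp .
\]
As $m+A=\cO(\eps^2)$, equation \eqref{Pprime} becomes
\begin{equation}\label{D1}
mk'+Ay'=\gamma y^\perp+\cO(\eps^2).
\end{equation}
Next, $(x-q)^\perp\cdot n=0$ on $\partial\cS$, so \eqref{Newton} gives $\cJ r'=(q-h)^\perp\cdot mh''$. That is,
\begin{equation}\label{D2}
j\rho'=e^\perp\cdot k'+\cO(1).
\end{equation}
Consider the two quantities
\[
L:=j\rho-e^\perp\cdot k,\qquad Q:=\frac A2\big(|k|^2+j\rho^2\big)-A\,y\cdot k-\frac m2|k|^2 .
\]
Using \eqref{D1}, \eqref{D2}, $(e^\perp)'=-re$ and $k=y-\rho e^\perp$, we find
\begin{align*}
L'&=\eps^{-1}\rho\,e\cdot y+\cO(1),\\
Q'&=A(k+\rho e^\perp-y)\cdot k'-(mk'+Ay')\cdot k+\cO(\eps^2|\rho|)\\
&=\gamma\rho\,e\cdot y+\cO\big(\eps^2(1+|\rho|)\big).
\end{align*}
Hence the derivative of $L-Q/(\gamma\eps)$ is $\cO(1+\eps|\rho|)$. On the other hand,
\[
L=(j+|\xi|^2)\rho+\cO(1),\qquad Q=\cO\big(\eps^2(1+\rho^2)\big).
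\]
So the continuous function $M(t):=\max_{[0,t]}|\rho|$ satisfies $M\leq C_0(1+\eps M^2)$ for some constant $C_0$. If $4C_0^2\eps<1$, it cannot take the value $2C_0$. Since $M(0)=\eps|r_0|$, we conclude that $M<2C_0$ on $[0,T_*]$ for small $\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} J.~C. Bronski and R.~L. Jerrard, Soliton dynamics in a potential, \emph{Math. Res. Lett.} 7 (2000), 329--342.

\bibitem{GLS} O. Glass, C. Lacave and F. Sueur, On the motion of a small body immersed in a two-dimensional incompressible perfect fluid, \emph{Bull. Soc. Math. France} 142 (2014), 489--536; arXiv:1104.5404.

\bibitem{GLS2} O. Glass, C. Lacave and F. Sueur, On the motion of a small light body immersed in a two dimensional incompressible perfect fluid with vorticity, \emph{Comm. Math. Phys.} 341 (2016), 1015--1065; arXiv:1410.6062. Our comments refer to the arXiv text.

\bibitem{GMS} O. Glass, A. Munnier and F. Sueur, Point vortex dynamics as zero-radius limit of the motion of a rigid body in an irrotational fluid, \emph{Invent. Math.} 214 (2018), 171--287; arXiv:1402.5387.

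\bibitem{GS} O. Glass and F. Sueur, Dynamics of several rigid bodies in a two-dimensional ideal fluid and convergence to vortex systems, arXiv:1910.03158.

\bibitem{LM} C. Lacave and E. Miot, Uniqueness for the vortex-wave system when the vorticity is constant near the point vortex, \emph{SIAM J. Math. Anal.} 41 (2009), 1138--1163; arXiv:0810.0082.

\bibitem{MP91} C. Marchioro and M. Pulvirenti, On the vortex-wave system, in \emph{Mechanics, Analysis and Geometry: 200 Years after Lagrange}, North-Holland, 1991, 79--95.

\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Saffman} P.~G. Saffman, \emph{Vortex Dynamics}, Cambridge University Press, 1992.

\bibitem{SMBK} B.~N. Shashikanth, J.~E. Marsden, J.~W. Burdick and S.~D. Kelly, The Hamiltonian structure of a two-dimensional rigid circular cylinder interacting dynamically with $N$ point vortices, \emph{Phys. Fluids} 14 (2002), 1214--1227.

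\bibitem{Sueur} F. Sueur, Motion of a particle immersed in a two dimensional incompressible perfect fluid and point vortex dynamics, arXiv:1702.06288.

\bibitem{VKM} J. Vankerschaver, E. Kanso and J.~E. Marsden, The geometry and dynamics of interacting rigid bodies and point vortices, arXiv:0810.1490.

\end{thebibliography}

\end{document}
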